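\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\large Two-term trace asymptotics for magnetic operators:\\ a necessary and sufficient condition}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $L_h=(-ih\nabla-\A)^2$ with Dirichlet boundary conditions. Cornean, Fournais, Frank and Helffer proved a two-term formula for $\Tr f(h^{-1}L_h)$ on planar $C^2$ domains with a positive $C^2$ magnetic field. We determine exactly when this formula holds, among all bounded open sets of finite perimeter in $\R^d$ and all $C^1$ potentials. It holds if and only if the non-magnetic heat trace has its usual two-term expansion and the $L^2$ modulus of continuity of the field is $o(r^{1/2})$. In particular, it holds on Lipschitz domains for fields of any sign with H\"older exponent above $1/2$, and it can fail at exponent $1/2$.

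We also obtain the optimal remainder for $C^{1,1}$ domains and Lipschitz fields, and a complete expansion for smooth data. For positive $C^2$ fields on planar Lipschitz domains we prove a two-term formula for the counting function at almost every energy, without a gap condition.
\end{abstract}

\tableofcontents

\section{Introduction and the main results}

\subsection{The setting and the semi-classical results}

Let $d\ge2$ and let $\Omega\subset\R^d$ be a bounded open set of finite perimeter $P$. We denote by $\sigma$ the surface measure on its reduced boundary and by $\nu$ the outer normal, so that $\nabla1_\Omega=-\nu\sigma$. Let $\A\in C^1(\R^d;\R^d)$, and let
$$
L_h=(-ih\nabla-\A)^2\qquad\text{in }L^2(\Omega)
$$
carry Dirichlet boundary conditions. The magnetic field is the two-form $B=d\A$. Its components are $B_{jk}=\partial_jA_k-\partial_kA_j$, and $|B|^2=\sum_{j<k}B_{jk}^2$. When $d=2$ we identify $B$ with $B_{12}$. Let $\cS$ be the space of real Schwartz functions on $[0,\infty)$. The subject of this paper is the formula
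\begin{equation}\label{asymp}
\Tr f(h^{-1}L_h)=h^{-d/2}\left(C_0(f)+h^{1/2}C_1(f)+o(h^{1/2})\right),\qquad h\to0,\quad f\in\cS .
\end{equation}

Cornean, Fournais, Frank and Helffer \cite[Theorem 1.2]{CFFH} proved \eqref{asymp} for $d=2$, $\partial\Omega\in C^2$, $\A\in C^3$ and $\inf_\Omega B>0$. This justified formulas of Kunz \cite{Ku}. Their proof gives $O(h^{5/8})$ in place of $o(h^{1/2})$. We shall find the exact range of validity of \eqref{asymp} and the true size of the remainder.

The coefficients come from two model operators. For an open set $U$ and a locally bounded real vector field $a$, let $H_U(a)$ be the Dirichlet realization of $(-i\nabla-a)^2$ in $L^2(U)$, and let $H(a)=H_{\R^d}(a)$. To a continuous two-form $b$ we attach the potential
$$
(Tb)_k(y)=\sum_j\int_0^1\tau\, b_{jk}(\tau y)\,y_j\,d\tau .
$$
If $b=da$ with $a\in C^1$, then $a-Tb$ is the gradient of $\int_0^1a(\tau y)\cdot y\,d\tau$. For a constant two-form $\beta$ and a unit vector $\nu$ we define, in terms of integral kernels,
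\begin{align*}
\rho_0(\beta,f)&=f(H(T\beta))(0,0),\\
\rho_1(\beta,\nu,f)&=\int_0^\infty\left(f\big(H_{\{y\cdot\nu<0\}}(T\beta)\big)(-\tau\nu,-\tau\nu)-\rho_0(\beta,f)\right)d\tau .
\end{align*}

\begin{lemma}\label{coeff}
For $f\in\cS$ the last integral converges absolutely. Both densities are continuous in $(\beta,\nu)$. For bounded $\beta$ they are bounded by a Schwartz seminorm of $f$.
\end{lemma}

We put
$$
C_0(f)=\int_\Omega\rho_0(B(x),f)\,dx,\qquad C_1(f)=\int\rho_1(B(x),\nu(x),f)\,d\sigma(x).
$$
In the plane these are the coefficients of \cite{CFFH}. Indeed, let $\phi_k$ be the real normalized eigenfunction of $-\partial_t^2+t^2$ on $\R$ with eigenvalue $2k-1$. Let $e_k(\xi)$ be the $k$-th Dirichlet eigenvalue of the same operator on $(\xi,\infty)$. For $d=2$ and $\beta>0$, separation of variables and \cite[Lemma 1.1]{CFFH} give
\begin{equation}\label{planar}
\rho_0=\frac\beta{2\pi}\sum_{k\ge1}f((2k-1)\beta),\qquad
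\rho_1=\frac{\sqrt\beta}{2\pi}\sum_{k\ge1}\int_\R\Big(f(\beta e_k(\xi))-f((2k-1)\beta)1_{\xi<0}\Big)d\xi .
\end{equation}
Here we replaced $\int_\xi^\infty\phi_k^2$ by $1_{\xi<0}$, which is allowed because $\phi_k^2$ is even.

Our criterion has two parts. The first concerns only the domain. It asks that the Dirichlet Laplacian satisfy
\begin{equation}\label{K}
\Tr e^{t\Delta_\Omega}=(4\pi t)^{-d/2}\Big(|\Omega|-\tfrac12\sqrt{\pi t}\,P+o(\sqrt t)\Big),\qquad t\to0 .
\end{equation}
The second concerns the field:
\begin{equation}\label{W}
W(r):=\sup_{|y|\le r}\int_\Omega|B(x+y)-B(x)|^2\,dx=o(r),\qquad r\to0 .
\end{equation}
Condition \eqref{W} depends only on $B|_\Omega$, since the points with $x+y\notin\Omega$ contribute $o(r)$. The main theorem is the following.

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$ be a bounded open set of finite perimeter and let $\A\in C^1(\R^d;\R^d)$. The following are equivalent.
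\begin{enumerate}
\item[(a)] Formula \eqref{asymp} holds for every $f\in\cS$.
\item[(b)] Formula \eqref{asymp} holds for $f(\lambda)=e^{-t\lambda}$, for every $t>0$.
\item[(c)] Conditions \eqref{K} and \eqref{W} hold.
\end{enumerate}
\end{theorem}

Nothing is assumed about the sign, the zeros or the rank of $B$. Brown \cite{Br} proved \eqref{K} for all bounded Lipschitz domains. More generally, it holds whenever the inner Minkowski content of $\Omega$ equals $P$. Condition \eqref{W} holds if $B\in C^{0,\alpha}$ with $\alpha>1/2$, or if $B\in H^{1/2}_{\rm loc}$. It fails for some positive fields in $C^{0,1/2}$, and then \eqref{asymp} is false even on a disc. Details are in Section \ref{examples}.

For more regular data we can say more about the remainder.

\begin{theorem}\label{rate}
Let $f\in\cS$. If $\partial\Omega$ is of class $C^{1,1}$ and $B$ is locally Lipschitz, then
$$
\Tr f(h^{-1}L_h)=h^{-d/2}\left(C_0(f)+h^{1/2}C_1(f)+O(h)\right).
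$$
If $\partial\Omega$ and $\A$ are of class $C^\infty$, there is a complete expansion $\Tr f(h^{-1}L_h)\sim\sum_{j\ge0}C_j(f)h^{(j-d)/2}$.
\end{theorem}

The first statement covers the setting of \cite{CFFH}. Its remainder cannot be improved in general, even for a constant field on a disc (Remark \ref{optimal}).

We turn to the number $N(\lambda,L_h)$ of eigenvalues strictly below $\lambda$. Let $d=2$ and $B>0$ on $\overline\Omega$. In \cite[Corollary 1.3]{CFFH} two terms of $N(Eh,L_h)$ are found under a gap condition, namely that
$$
r(x)=\min_{k\ge1}|E-(2k-1)B(x)|
$$
has no zero in $\overline\Omega$. If $\Omega$ is connected and $\max B\ge3\min B$, this excludes every $E\ge\min B$. Call $E$ \emph{regular} if $\nabla B\neq0$ at all zeros of $r$ in $\overline\Omega$ and $\int r^{-\alpha}d\sigma<\infty$ for some $\alpha\in(0,1]$. For $B\in C^2$ almost every $E$ is regular, by Sard's theorem and by Fubini's theorem with $\alpha=1/2$. Let $\xi_k:(2k-1,\infty)\to\R$ be the inverse of the increasing function $e_k$.

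\begin{theorem}\label{count}
Let $\Omega\subset\R^2$ be bounded and open with Lipschitz boundary, and let $B\in C^2$ be positive on $\overline\Omega$. For every regular $E$, and hence for almost every $E$,
\begin{equation}\label{counting}
N(Eh,L_h)=\frac1{2\pi h}\sum_{k\ge1}\bigg(\int_{\Omega\cap\{(2k-1)B<E\}}\!\!B\,dx
+h^{1/2}\int_{\{(2k-1)B<E\}}\!\!\xi_k(E/B)\sqrt B\,d\sigma\bigg)+o(h^{-1/2}).
\end{equation}
If $B$ is constant on $\R^2$, then \eqref{counting} holds for every $E$, including the Landau levels.
\end{theorem}

For variable fields some energies must be excluded, since even the first term can be wrong (Remark \ref{exceptional}). Unlike the two previous theorems, Theorem \ref{count} keeps the assumptions $d=2$ and $B>0$. We prove nothing about the counting function without them.

Several related results should be mentioned. On manifolds without boundary and for smooth data, complete expansions are due to Kordyukov \cite{Ko}. For smooth planar problems satisfying non-degeneracy conditions, Ivrii \cite{Iv} obtained asymptotics of the counting function near the boundary by microlocal methods, with sharper remainders than ours. What is new in Theorem \ref{count} is the low regularity and the inclusion of the Landau levels for general domains. For the disc, an exact count at the Landau levels was found by Baur \cite{Ba}. Without a magnetic field, Brown's theorem was extended to Riesz means by Frank and Larson \cite{FL} and to weighted heat traces by Kersten \cite{Ke}.

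\subsection{The thermodynamic limit}

For a constant field $\beta$, the operator $H_{L\Omega}(T\beta)$ is unitarily equivalent to $h^{-1}L_h$ with $h=L^{-2}$. Theorems \ref{main} and \ref{rate} therefore give the following.

\begin{corollary}
The formula
$$
\Tr f(H_{L\Omega}(T\beta))=L^d|\Omega|\rho_0(\beta,f)+L^{d-1}\int\rho_1(\beta,\nu,f)\,d\sigma+o(L^{d-1}),\qquad L\to\infty,
$$
holds for all $f\in\cS$ if and only if $\Omega$ satisfies \eqref{K}. For $C^{1,1}$ domains the remainder is $O(L^{d-2})$.
\end{corollary}

This gives the surface corrections to the pressure and density of a Fermi gas at positive temperature in any Lipschitz container, in three dimensions as well as in two.

\subsection{Outline of the paper}

The proof of Theorem \ref{main} compares $L_h$ with the operator on $\R^d$ and never straightens the boundary.
\begin{itemize}
\item Section \ref{bulk} shows that the bulk error is governed by $W$, from above and from below. The upper bound is an averaged form of the parity cancellation in \cite[Proposition 2.1]{CFFH}.
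\item Section \ref{bdry} computes the boundary term for the heat trace with Brownian bridges, which were used for constant fields in \cite{Ku,MMP}. As in \cite{FL}, we then pass from the heat trace to other functions. Our tool for this is Berezin's inequality \cite{Be}.
\item Sections \ref{pfmain}, \ref{pfrate} and \ref{pfcount} prove the three theorems.
\item The appendix contains uniform estimates for functions of magnetic operators.
\end{itemize}

Throughout, $\ep=h^{1/2}\le1$, $D_r=\{|y|<r\}$, $\jb y=(1+|y|^2)^{1/2}$ and $p_t(y)=(4\pi t)^{-d/2}e^{-|y|^2/4t}$. The symbol $\|f\|$ stands for a Schwartz seminorm which, like the constant $C$, may change from line to line. After a cut-off away from $\overline\Omega$ we may assume that $\A$ has compact support. Let $\omega$ be a bounded concave modulus of continuity of $B$. We write $B_x(y)=B(x+\ep y)$, and similarly for other functions. By scaling and gauge invariance,
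$$
n_\Omega(x,f):=\ep^df(h^{-1}L_h)(x,x)=f\big(H_{(\Omega-x)/\ep}(TB_x)\big)(0,0).
$$
The corresponding density for the whole space is $n(x,f)=f(H(TB_x))(0,0)$.

\section{Local asymptotics for operators on the whole space}\label{bulk}

Put $\mathcal E(\ep)=W(\ep)+\ep\,\omega(\ep)$. This section has two results.

\begin{proposition}\label{upper}
For $f\in\cS$ and a Lipschitz function $g$,
$$
\Big|\int_\Omega g(x)\big(n(x,f)-\rho_0(B(x),f)\big)\,dx\Big|\le C\,\mathcal E(\ep).
$$
\end{proposition}

\begin{proposition}\label{lower}
Let
$$
G(t,\ep)=(4\pi)^{d/2}\int_\Omega\left(e^{-H(tTB_x)}(0,0)-\rho_0(tB(x),e^{-\lambda})\right)dx .
$$
There are $t_0,c,C>0$ such that, for $0<t\le t_0$,
$$
ct^2W(\ep)-C\ep\,\omega(\ep)\le G(t,\ep)\le Ct^2W(\ep)+C\ep\,\omega(\ep).
$$
\end{proposition}

In integrals over $(x,y)$ we abbreviate $x'=x+\ep y$. To \emph{symmetrize} such an integral means to average it with its image under $(x,y)\mapsto(x',-y)$. For $\theta=g1_\Omega$ we shall use the bounds
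\begin{equation}\label{basic}
\int|\theta(x')-\theta(x)|\,dx\le C\ep|y|,\qquad\omega(\ep|y|)\le\jb y\,\omega(\ep),\qquad W(\ep|y|)\le C\jb y^3\mathcal E(\ep).
\end{equation}
The first follows from finite perimeter and the second from concavity. For the third, split a translation into $m$ equal steps. Since $|(\Omega+z)\setminus\Omega|\le P|z|$, we get $W(m\ep)\le m^2W(\ep)+m^3P\ep\,\omega(\ep)^2$.

For $R=1,2,4,\dots$ let $\mu_R$ be the law of $\tau y$, where $\tau$ and $y$ are independent and uniform in $[0,1]$ and $D_{3R}$. Let $\mu$ be the probability measure proportional to $\sum_RR^{-2d-7}\mu_R$. It is rotation invariant and has finite moments up to order $2d+6$. Write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$.

Let $F$ be a smooth function on the Banach space of bounded continuous two-forms. We call $F$ \emph{admissible} if $F(b(-\,\cdot))=F(b)$ and if, for each $m\ge1$ and uniformly for bounded $b$,
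\begin{equation}\label{adm}
|F^{(m)}(b)[b_1,\dots,b_m]|\le C_m\prod_{j\le2}\|b_j\|_\mu\prod_{j>2}\|b_j\|_\infty .
\end{equation}
Fix a radial function $0\le\chi\in C_0^\infty(D_1)$ with integral one.

\begin{lemma}\label{Ff}
For $f\in\cS$, the function $F_f(b)=\Tr\chi f(H(Tb))$ is admissible and $O(d)$-invariant. Moreover $F_f(-b)=F_f(b)$, and $F_f(\beta)=\rho_0(\beta,f)$ for constant $\beta$.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, $F_f(b)=\sum_R\Tr\chi f_R(H_{D_{3R}}(Tb))$. On $D_{3R}$ we have $\|Tb\|_\infty\le CR\|b\|_\infty$ and
$$
\|Tb\|_2^2\le CR^{d+2}\int|b|^2d\mu_R\le CR^{3d+9}\|b\|_\mu^2 .
$$
So \eqref{adm} follows from Lemma \ref{smooth} and the rapid decay of $\|f_R\|$. The other claims follow from orthogonal changes of variables, complex conjugation and magnetic translations.
\end{proof}

\begin{lemma}\label{average}
If $F$ is admissible and $\theta=g1_\Omega$, then $\big|\int\theta(x)\big(F(B_x)-F(B(x))\big)dx\big|\le C\mathcal E(\ep)$. The constant depends on $F$ only through finitely many of the $C_m$.
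\end{lemma}

\begin{proof}
For constant $\beta$ we have $F'(\beta)b=\int K_\beta\cdot b\,d\mu$ with an even $K_\beta\in L^2(\mu)$. By \eqref{adm}, the map $\beta\mapsto K_\beta\in L^2(\mu)$ is smooth. Apply Sobolev's inequality in the finite-dimensional variable $\beta$, and integrate its square in $y$. For suitable representatives we obtain
$$
K^*(y):=\sup_{|\beta|\le\|B\|_\infty}\big(|K_\beta(y)|+|\nabla_\beta K_\beta(y)|\big)\in L^2(\mu).
$$
Expand $F(B_x)$ to first order around $B(x)$. The Taylor remainder contributes at most $C\int W(\ep|y|)\,d\mu\le C\mathcal E(\ep)$. After symmetrization, the linear term is
$$
\frac12\iint\big(\theta(x)K_{B(x)}(y)-\theta(x')K_{B(x')}(y)\big)\cdot\big(B(x')-B(x)\big)\,dx\,d\mu(y).
$$
The first factor is bounded by $K^*(y)\big(|\theta(x)||B(x')-B(x)|+|\theta(x')-\theta(x)|\big)$. By \eqref{basic}, the integral is at most $C\mathcal E(\ep)\int K^*\jb y^3d\mu$.
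\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Corollary \ref{pointwise} shows that $|n(x,f)-\rho_0(B(x),f)|\le C\omega(\ep)$ and that $\rho_0$ is locally Lipschitz in $\beta$. Hence $|n(x',f)-n(x,f)|\le C\omega(\ep)$ for $|y|\le1$. By gauge invariance, $F_f(B_x)=\int\chi(y)n(x',f)\,dy$. Symmetrizing, we find
\begin{equation}\label{smear}
\int\theta\,\big(F_f(B_x)-n(x,f)\big)dx=\frac12\iint\chi(y)\big(\theta(x)-\theta(x')\big)\big(n(x',f)-n(x,f)\big)\,dx\,dy=O(\ep\,\omega(\ep)).
\end{equation}
Now apply Lemmas \ref{Ff} and \ref{average}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
\emph{Step 1. Reduction to second order.}
Let $F=(4\pi)^{d/2}F_{e^{-\lambda}}$ and $Q=-F''(0)$. The bound \eqref{smear} holds uniformly for the fields $tB$ with $|t|\le1$. Thus $G(t,\ep)$ equals $\int_\Omega(F(tB_x)-F(tB(x)))\,dx$ up to $O(\ep\,\omega(\ep))$. This integral is even in $t$ and vanishes at $t=0$. The functions $b\mapsto F^{(4)}(tb)[b,b,b,b]$ are admissible uniformly in $|t|\le1$. By Lemma \ref{average} and Taylor's formula,
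\begin{equation}\label{taylor}
G(t,\ep)=\tfrac12t^2I+O\big(t^4W(\ep)+\ep\,\omega(\ep)\big),\qquad I=\int_\Omega\Big(\tfrac13|B(x)|^2-Q(B_x,B_x)\Big)dx .
\end{equation}
We used $Q(\beta,\beta)=\frac13|\beta|^2$. This follows from Mehler's formula $F(\beta)=\prod_j\beta_j/\sinh\beta_j$, where $\pm i\beta_j$ are the non-zero eigenvalues of $\beta$.

\medskip
\emph{Step 2. The translation average of $Q$.}
Define
$$
\kappa=2\int_0^1\!\int_0^{u(1-u)}p_v\,dv\,du,\qquad
m(\xi)=\int e^{-i\xi\cdot y}\kappa(y)\,dy=\frac2{|\xi|^2}\Big(1-\int_0^1e^{-u(1-u)|\xi|^2}du\Big).
$$
The kernel $\kappa$ is even, has integral $1/3$ and finite moments, and has a positive lower bound on $D_2$. We claim that for every compactly supported continuous two-form $b$,
\begin{equation}\label{mult}
\int Q(b_x,B_x)\,dx=\iint b(x)\cdot B(x')\,\kappa(y)\,dx\,dy .
\end{equation}
By scaling we may take $\ep=1$. The symmetric form $\int Q(b_x,\tilde b_x)\,dx$ is bounded on $L^2(\R^d)$ and invariant under Euclidean motions. It is therefore given by a Hermitian matrix multiplier $\mathcal M(\xi)$, which we may take $O(d)$-equivariant. Consider the orthogonal map which fixes $\xi$ and equals $-1$ on $\xi^\perp$. Its $(-1)$-eigenspace on two-forms is $\xi\wedge\mathbb C^d$, so $\mathcal M(\xi)$ preserves this space. Since $\hat B(\xi)$ belongs to it, we only need to show that $\mathcal M(\xi)=m(\xi)$ there.

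This is a known second-order computation (compare \cite{BV}). Take a real $a\in C_0^\infty$ and write $H(ta)=-\Delta+tS+t^2|a|^2$. By Duhamel's formula, the coefficient of $t^2$ in $\Tr(e^{-H(ta)}-e^\Delta)$ is
$$
-\Tr|a|^2e^\Delta+\frac12\int_0^1\Tr\big(Se^{u\Delta}Se^{(1-u)\Delta}\big)\,du .
$$
Let $\hat a$ be the unitary Fourier transform. After a Gaussian integration, $(4\pi)^{d/2}$ times this coefficient equals
$$
\int\Big(-|\hat a|^2+\int_0^1\big(|\hat a|^2+\tfrac12(1-2u)^2|\xi\cdot\hat a|^2\big)e^{-u(1-u)|\xi|^2}du\Big)d\xi=-\frac12\int m(\xi)\,|\xi\wedge\hat a|^2\,d\xi ,
$$
where we integrated by parts in $u$. By the definition of $Q$, it also equals $-\frac12\int Q((da)_x,(da)_x)\,dx$. This proves \eqref{mult}.

\medskip
\emph{Step 3. Localization to $\Omega$.}
In this step $\simeq$ means equality up to $O(\ep\,\omega(\ep))$. Let $\theta=1_\Omega*\ep^{-d}\chi(\cdot/\ep)$. It satisfies \eqref{basic} and $\|\theta-1_\Omega\|_1\le P\ep$. The integrand of $I$ is $O(\omega(\ep))$, so we may replace $1_\Omega$ by $\theta$ in $I$. From $\nabla1_\Omega=-\nu\sigma$ we get
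$$
|\theta(x')-\theta(x)|\le C\jb y^{d+2}\vartheta(x),\qquad\vartheta(x)=\ep^{1-d}\int\jb{(x-x_0)/\ep}^{-d-1}d\sigma(x_0),\qquad\int\vartheta\le C\ep .
$$
Consequently
$$
\int Q\big((\theta(x)-\theta_x)B_x,B_x\big)dx\simeq\int Q\big((\theta(x)-\theta_x)B(x),B(x)\big)dx=\iint(\theta(x)-\theta(x'))\,q(y,B(x))\,dx\,d\mu(y).
$$
Here $q(y,\beta)$ is a quadratic polynomial in $\beta$ whose coefficients are even functions in $L^2(\mu)$. Symmetrization and \eqref{basic} show that the last integral is $\simeq0$. We may therefore use \eqref{mult} with $b=\theta B$. Symmetrizing once more, we obtain
$$
I\simeq\iint\theta(x)B(x)\cdot(B(x)-B(x'))\,\kappa(y)\,dx\,dy\simeq\frac12\int w(y)\kappa(y)\,dy,\qquad w(y)=\int_\Omega|B(x')-B(x)|^2dx .
$$
By \eqref{basic}, $\int w\kappa\le C\mathcal E(\ep)$. Conversely, for $|y|,|z|\le1$ we have $w(y)\le2w(z)+2w(y-z)+C\ep\,\omega(\ep)$. Averaging over $z$ gives $W(\ep)\le C\int w\kappa+C\ep\,\omega(\ep)$. Insert both bounds in \eqref{taylor} and choose $t_0$ small.
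\end{proof}

\section{Local asymptotics near the boundary}\label{bdry}

The aim of this section is the following statement, which does not require \eqref{W}.

\begin{proposition}\label{surface}
Assume \eqref{K}. For $f\in\cS$ and $g=1$,
\begin{equation}\label{surf}
\lim_{\ep\to0}\frac1\ep\int_\Omega g\,\big(n_\Omega(x,f)-n(x,f)\big)\,dx=\int g\,\rho_1(B,\nu,f)\,d\sigma .
\end{equation}
If $\Omega$ is Lipschitz, \eqref{surf} holds for every continuous $g$.
\end{proposition}

Let $(\gamma_u)_{0\le u\le1}$ be the bridge from $0$ to $0$ of the Brownian motion generated by $\Delta$. Put $\gamma^*(\nu)=\max_u\gamma_u\cdot\nu$. By the reflection principle, $\mathbb P(\gamma^*(\nu)>\tau)=e^{-\tau^2}$, so $\E\gamma^*(\nu)=\sqrt\pi/2$. Define
$$
\Sigma_s=\{x\in\Omega:\ x+s\gamma_u\notin\Omega\text{ for some }u\},\qquad V(s)=\E|\Sigma_s|,
$$
and the Stratonovich integrals
$$
\Phi_s(x)=\frac1s\int_0^1\A(x+s\gamma)\circ d\gamma,\qquad\Phi_0(x)=\frac12\sum_{j,k}B_{jk}(x)\int_0^1\gamma^j\circ d\gamma^k .
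$$
We use the Feynman--Kac--It\^o formula, which holds for $C^1$ potentials on arbitrary open sets \cite{BHL}. With $s=\ep\sqrt t$ it reads
\begin{equation}\label{FKI}
n_\Omega(x,e^{-t\lambda})=(4\pi t)^{-d/2}\,\E\big[\cos(t\Phi_s(x));\,x\notin\Sigma_s\big],\qquad n(x,e^{-t\lambda})=(4\pi t)^{-d/2}\,\E\cos(t\Phi_s(x)).
\end{equation}
Applied to the two model operators, it gives
\begin{equation}\label{FKImodel}
\begin{split}
\rho_0(B(x),e^{-t\lambda})&=(4\pi t)^{-d/2}\,\E\cos(t\Phi_0(x)),\\
\rho_1(B(x),\nu,e^{-t\lambda})&=-\sqrt t\,(4\pi t)^{-d/2}\,\E\big[\gamma^*(\nu)\cos(t\Phi_0(x))\big].
\end{split}
\end{equation}
Taking $\A=0$ in \eqref{FKI}, we see that \eqref{K} is equivalent to $V(s)/s\to\frac12\sqrt\pi P$.

The functions $e^{-t\lambda}$, $t>0$, span a dense subspace of $\cS$. Indeed, a tempered distribution supported in $[0,\infty)$ is determined by its Laplace transform.

\begin{proof}[Proof of Lemma \ref{coeff}]
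Convergence and the bounds follow from \eqref{dia} and from Corollary \ref{pointwise} with $a=a'=T\beta$, after a magnetic translation. For exponentials, continuity follows from \eqref{FKImodel}. It extends to $\cS$ by density.
\end{proof}

The next lemma is Berezin's inequality.

\begin{lemma}\label{berezin}
Let $\Delta_\ep(f)=\int_\Omega(n(x,f)-n_\Omega(x,f))\,dx$. If $f$ is continuous, convex and $O(\jb\lambda^{-d})$ on $[0,\infty)$, then $\Delta_\ep(f)\ge0$. In particular, $V(\sqrt2s)\le CV(s)$.
\end{lemma}

\begin{proof}
Let $H=h^{-1}(-ih\nabla-\A)^2$ on $\R^d$. Let $u_j$ be an orthonormal eigenbasis of $h^{-1}L_h$, extended by zero. The eigenvalue $\lambda_j$ is the mean of the spectral measure of $H$ in the state $u_j$. By Jensen's inequality, $f(\lambda_j)\le\langle u_j,f(H)u_j\rangle$, and we sum over $j$. For the last claim take $\A=0$ and $f=4e^{-\lambda}-e^{-2\lambda}$.
\end{proof}

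We also have to control the flux through the loops which leave $\Omega$.

\begin{lemma}\label{flux}
We have $\E\int_{\Sigma_s}|\Phi_s|\,dx\le CV(s)$ and $\E\int_{\Sigma_s}|\Phi_s-\Phi_0|\,dx=o(V(s))$ as $s\to0$.
\end{lemma}

\begin{proof}
Let $a\in C^1$ satisfy $|a(y)|+|\Div a(y)|\le\jb y^2$, and put $\Psi_u=\int_0^ua(\gamma)\circ d\gamma$. We claim that, with $C$ depending only on $d$,
\begin{equation}\label{cond}
\E\big[|\Psi_1|;\,x\in\Sigma_s\big]\le C\big(\mathbb P(x\in\Sigma_s)+\mathbb P(x\in\Sigma_{\sqrt2s})\big).
\end{equation}
On the event $x\in\Sigma_s$, let $\tau\le\tau'$ be the first and last times at which $x+s\gamma\notin\Omega$. Then $|\Psi_1|\le\osc_{[\tau,1]}\Psi+\osc_{[0,\tau']}\Psi$. By time reversal, the two terms have the same expectation on this event.

Given the path up to time $\tau$, the rest is a bridge from $y=\gamma_\tau$ to $0$. Its drift is $-\gamma_u/(1-u)$, and the conditional $L^4$ norm of $\gamma_u$ is at most $|y|\frac{1-u}{1-\tau}+C\sqrt{1-u}$. Split $\Psi_u-\Psi_\tau$ into its martingale part, the drift term and the It\^o correction. Doob's and H\"older's inequalities then bound the conditional expectation of $\osc_{[\tau,1]}\Psi$ by $C\jb y^3$.

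Let $X$ be the free Brownian motion, and define $\tau$ for it in the same way. On $\{\tau<1\}$, the bridge stopped at $\tau$ has density $p_{1-\tau}(X_\tau)/p_1(0)$ with respect to $X$ stopped at $\tau$. Moreover $\jb y^3p_u(y)\le C(p_u(y)+p_{u+1}(y))$ for $0<u\le1$. So the left side of \eqref{cond} is at most
$$
C\,\E[p_{1-\tau}(X_\tau);\tau<1]+C\,\E[p_{2-\tau}(X_\tau);\tau<2].
$$
Up to constants, these are the exit probabilities of bridges of duration $1$ and $2$. This proves \eqref{cond}.

Now apply \eqref{cond} to $a(y)=s^{-1}(\A(x+sy)-\A(x))$ and to $a(y)-(y\cdot\nabla)\A(x)$. These fields obey the assumed bound with factors $O(1)$ and $o(1)$ respectively, uniformly in $x$. Integrate over $x$ and use Lemma \ref{berezin}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{surface}]
\emph{Step 1. Exponentials.}
Fix a path and a continuous $\phi\ge0$. Choose finitely many points $y_i$ on the path, and continuous $\phi_i\ge0$ with sum $\phi$. Then
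$$
\frac1s\int_{\Sigma_s}\phi\ge\sum_i\int\phi_i(x)\,\frac{1_\Omega(x)-1_\Omega(x+sy_i)}s\,dx\longrightarrow\sum_i\int\phi_i\,y_i\cdot\nu\,d\sigma .
$$
Taking the supremum over all choices gives $\liminf s^{-1}\int_{\Sigma_s}\phi\ge\int\phi\,\gamma^*(\nu)\,d\sigma$.

Let $g$ be continuous with $|g|\le1$. Apply this bound and Fatou's lemma to $\phi_\pm=1\pm g\cos(t\Phi_0)$. By \eqref{K}, the sum of the two quantities $s^{-1}\E\int_{\Sigma_s}\phi_\pm$ converges to the sum of their lower bounds. Hence each of them converges to its lower bound. With Lemma \ref{flux} we obtain
\begin{equation}\label{limit}
\frac1s\,\E\int_{\Sigma_s}g\cos(t\Phi_s)\,dx\longrightarrow\int g\,\E\big[\gamma^*(\nu)\cos(t\Phi_0)\big]\,d\sigma .
\end{equation}
By \eqref{FKI} and \eqref{FKImodel}, this is \eqref{surf} for $f=e^{-t\lambda}$.

\medskip
\emph{Step 2. General $f$.}
By density, it is enough to bound the integral on the left of \eqref{surf} by $C\ep\|f\|$. Condition \eqref{K} gives $V(s)\le Cs$ for all $s>0$. Hence $\Delta_\ep(e^{-t\lambda})\le C\ep\,t^{(1-d)/2}$. Integrating against $t^{d-1}e^{-t}dt$ yields $\Delta_\ep(f_0)\le C\ep$ for $f_0=(1+\lambda)^{-d}$. The functions $C\|f\|f_0\pm f$ are convex, so Lemma \ref{berezin} gives $|\Delta_\ep(f)|\le C\ep\|f\|$. This settles the case $g=1$.

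For Lipschitz $\Omega$ and general $g$, integrate the bound $|n_\Omega-n|\le C\|f\|\jb{\dist(x,\partial\Omega)/\ep}^{-2}$ of Corollary \ref{pointwise}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfmain}

\subsection{The equivalence}

Propositions \ref{upper} and \ref{surface} show that (c) implies (a), and (a) contains (b).

Assume (b). We must exclude a cancellation between the bulk error and the boundary error. Put
$$
V(t,s)=\E\int_{\Sigma_s}\cos(t\Phi_s)\,dx,\qquad v(t)=\int\E\big[\gamma^*(\nu)\cos(t\Phi_0)\big]\,d\sigma .
$$
The function in Proposition \ref{lower} is $G(t,s)=\int_\Omega\E[\cos(t\Phi_s)-\cos(t\Phi_0)]\,dx$. By \eqref{FKI} and \eqref{FKImodel}, (b) says that for each fixed $t>0$,
\begin{equation}\label{hyp}
V(t,s)=G(t,s)+s\,v(t)+o(s),\qquad s\to0 .
\end{equation}
Lemma \ref{flux} gives
\begin{equation}\label{close}
|V(t,s)-V(s)|\le Ct\,V(s).
\end{equation}

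Take $t=t_0$ in \eqref{hyp}. Since $V(t_0,s)\le V(s)$, the lower bound in Proposition \ref{lower} gives $W(s)\le CV(s)+O(s)$. Next take $t$ small. By \eqref{close}, \eqref{hyp} and the upper bound in Proposition \ref{lower},
$$
\tfrac12V(s)\le V(t,s)\le Ct^2W(s)+O(s)\le\tfrac14V(s)+O(s).
$$
Thus $V(s)$ and $W(s)$ are both $O(s)$. Now \eqref{hyp} and \eqref{close} give $\limsup_{s\to0}|V(s)/s-v(t)|\le Ct$ for $t\le t_0$. As $t\to0$ we have $v(t)\to\frac12\sqrt\pi P$, and this proves \eqref{K}.

Once \eqref{K} is known, \eqref{limit} gives $V(t_0,s)=s\,v(t_0)+o(s)$. So $G(t_0,s)=o(s)$ by \eqref{hyp}, and Proposition \ref{lower} yields \eqref{W}. \qed

\subsection{The two conditions}\label{examples}

Suppose that $|\{x\in\Omega:\dist(x,\partial\Omega)\le r\}|=Pr+o(r)$. Then, for every compact set $K\ni0$,
$$
s^{-1}|\{x\in\Omega:x+sK\not\subset\Omega\}|\longrightarrow\int\max_{y\in K}y\cdot\nu\,d\sigma .
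$$
This is \cite[Theorem 2]{KR}, which extends \cite{CLL}, applied to $\R^d\setminus\Omega$. Since $|\Sigma_s|\le Cs\max|\gamma|$, dominated convergence gives \eqref{K}.

If $B\in H^{1/2}$, then $r^{-1}W(r)\le C\int\min(r|\xi|^2,r^{-1})|\hat B|^2d\xi\to0$, so \eqref{W} holds.

For a counterexample let $d=2$ and
$$
B(x)=2+\sum_{j\ge1}2^{-j}\cos(4^jx_1),\qquad\A(x)=\Big(0,\int_0^{x_1}B(u,0)\,du\Big).
$$
Then $B\ge1$, $B\in C^{0,1/2}$ and $\A\in C^1$. Choose a square in $\Omega$ parallel to the axes with side $2\pi4^{-j_0}$. Let $y=(\pi4^{-m},0)$ with $m\ge j_0$. In $B(x+y)-B(x)$, the terms with $j\ge j_0$ are orthogonal on the square, and the term $j=m$ has norm $c2^{-m}$. The terms with $j<j_0$ are $O(4^{-m})$. Hence $W(\pi4^{-m})\ge c4^{-m}$ for large $m$. By Theorem \ref{main}, on every non-empty $\Omega$ formula \eqref{asymp} fails for some $f=e^{-t\lambda}$.

\section{Proof of Theorem \ref{rate}}\label{pfrate}

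Let $m=1$ under the first set of assumptions, and let $m\ge1$ be arbitrary in the smooth case. We show that $\ep^d\Tr f(h^{-1}L_h)$ is a polynomial in $\ep$ up to $O(\ep^{m+1})$. Theorem \ref{main} then identifies its first two coefficients.

Extend $n_\Omega$ by zero and put $\bar n_\Omega(x,f)=\int\chi(y)n_\Omega(x+\ep y,f)\,dy$. With the decomposition of Lemma \ref{local},
$$
\ep^d\Tr f(h^{-1}L_h)=\int_\Omega F_f(B_x)\,dx+\sum_RI_R,\qquad I_R=\int_{\R^d}\big(\bar n_\Omega(x,f_R)-1_\Omega(x)F_{f_R}(B_x)\big)\,dx .
$$

\medskip\noindent\textbf{The bulk contribution.}
If $B$ is Lipschitz, the first integral is $C_0(f)+O(\ep^2)$ by Lemma \ref{average}. If $B$ is smooth, then $\partial_\ep^jTB_x=O(R^{j+1})$ on $D_{3R}$. By Lemmas \ref{local} and \ref{smooth}, $F_f(B_x)$ is then a smooth function of $\ep\in[0,1]$, uniformly in $x$.

\medskip\noindent\textbf{The boundary contribution.}
Since $|I_R|\le C\|f_R\|$, the terms with $R>\ep^{-1/4}$ add up to $O(\ep^\infty)$. Let $R\le\ep^{-1/4}$ and let $\ep$ be small. By Lemma \ref{local}, the integrand of $I_R$ vanishes unless $x=x_0-\ep\tau\nu(x_0)$ with $x_0\in\partial\Omega$ and $|\tau|<3R$. In these coordinates
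$$
dx=\ep\prod_j(1-\ep\tau\kappa_j(x_0))\,d\tau\,d\sigma(x_0),
$$
with bounded principal curvatures $\kappa_j$.

Dilate by $\ep^{-1}$ about $x_0$, and rotate so that $-\nu(x_0)$ is the last basis vector $\mathbf e$. Near the origin the domain becomes $\{y_d>q(y')\}$. Here $q(y')=\ep^{-1}q_0(\ep y')$, the function $q_0$ does not depend on $\ep$, and $q_0(0)=0$, $\nabla q_0(0)=0$. For $|y'|\le7R$ we have $|q|\le C\ep R^2$ and $|\nabla q|\le C\ep R$.

The map $Z(z)=z+q(z')\mathbf e$ preserves volume. It takes $U=D_{7R}\cap\{z_d>0\}$ onto a set which agrees with the dilated domain in $D_{6R}$. By Lemma \ref{local}, the integrand of $I_R$ equals
$$
\Tr\chi(Z(\cdot)-\tau\mathbf e)f_R(H)-1_{\tau>0}\Tr\chi(\cdot-\tau\mathbf e)f_R\big(H_{D_{7R}}(TB_{x_0})\big).
$$
Here $H$ is the operator of Lemma \ref{smooth} on $U$, with $\Gamma=I-\nabla q\otimes\mathbf e$ and $a=(TB_{x_0})\circ Z$.

For fixed $x_0,\tau,R$, the domains of these two operators do not depend on $\ep$. The coefficients and cut-off functions have limits at $\ep=0$, from which they differ by $O(\ep R^2)$ in $L^\infty$. In the smooth case they are smooth in $\ep$, and each derivative is bounded by a constant times a power of $R$. Lemma \ref{smooth}(a) and Taylor's formula give
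$$
I_R=\sum_{j=1}^mc_{j,R}\,\ep^j+O\big(\ep^{m+1}R^C\|f_R\|\big),\qquad|c_{j,R}|\le CR^C\|f_R\|,
$$
with $c_{j,R}$ independent of $\ep$. Since $\|f_R\|$ decays rapidly, we can sum over $R$. \qed

\begin{remark}\label{optimal}
Let $\Omega$ be a disc and let $\A$ be smooth. The operator $th^{-1}L_h$ is obtained from $h^{-1}L_h$ by the substitution $(h,\A)\mapsto(th,t\A)$. So $C_2(e^{-t\lambda})$ for the potential $\A$ equals $C_2(e^{-\lambda})$ for the potential $t\A$. By the construction above, the latter is continuous in $t\in[0,1]$. At $t=0$ it is the constant term in the heat trace of the disc, which is $1/6$ \cite{MS}. Hence $C_2(e^{-t\lambda})\neq0$ for small $t$, and the remainder $O(h)$ is attained.
\end{remark}

\section{Proof of Theorem \ref{count}}\label{pfcount}

\subsection{A pointwise approximation}

Without a gap, energies have to be resolved on a scale below $\ep$. Fix $K$ with $(2K+1)\min_{\overline\Omega}B>E+3$. Let $\Theta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put $f^\delta(\lambda)=\Theta((E-\lambda)/\delta)$ and
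$$
\mathcal N(x,f)=\frac{B(x)}{2\pi}\sum_{k\le K}\int_\R f\bigg((2k-1)\Big(B(x)+\ep\tau\frac{|\nabla B(x)|}{\sqrt{B(x)}}\Big)\bigg)\phi_k(\tau)^2\,d\tau .
$$

\begin{lemma}\label{fine}
Given $\eta>0$ and $N\ge0$, there is $C$ such that for $x\in\Omega$ and $\eta\ep\le\delta\le1$,
$$
|n_\Omega(x,f^\delta)-\mathcal N(x,f^\delta)|\le C\big(\ep+\min\{1,\delta^{-1}\ell^{-N}\}\big),\qquad\ell=\dist(x,\partial\Omega)/\ep .
$$
\end{lemma}

\begin{proof}
Both densities are bounded, so we may assume $\ell\ge1$ and replace the minimum by $\delta^{-1}\ell^{-N}$. Write $f=f^\delta$, $b=B(x)$ and $b'=|\nabla B(x)|$. After a rotation, $B_x(y)=b+\ep b'y_2+O(\ep^2|y|^2)$ on $D_\ell$. Let $H=H_{(\Omega-x)/\ep}(a)$ in the gauge
$$
a=(-by_2-\tfrac12\ep b'y_2^2,\,0)+T(B_x-b-\ep b'y_2).
$$
Put $Y=ib^{-1}\partial_1$ and $w=y_2-Y$. On $D_\ell$ we have $H=H_0+\ep H_1+\ep^2H_2$, where
$$
H_0=-\partial_2^2+b^2w^2,\qquad H_1=bb'w(Y+w)^2,
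$$
and $H_2$ is of first order with coefficients $O(\jb y^6)$.

\medskip
\emph{Step 1. An approximate intertwining.}
Let $\Pi_k$ be the projection onto the eigenspace of $H_0$ for the eigenvalue $(2k-1)b$. It commutes with $Y$ and is continuous on $\cS(\R^2)$. The harmonic oscillator identities $\Pi_kw\Pi_k=\Pi_kw^3\Pi_k=0$ and $\Pi_kw^2\Pi_k=\frac{2k-1}{2b}\Pi_k$ give $\Pi_kH_1\Pi_k=(2k-1)b'Y\Pi_k$. Also $\Pi_jH_1\Pi_k=0$ for $|j-k|>3$. Define
$$
\Lambda_k=(2k-1)(b+\ep b'Y),\qquad J_k=\zeta(y/\ell)\Big(1-\ep\sum_{0<|j-k|\le3}\frac{\Pi_jH_1}{2b(j-k)}\Big),
$$
where $\zeta\in C_0^\infty(D_1)$ equals $1$ on $D_{1/2}$. Let $u$ be a Schwartz function in the range of $\Pi_k$. In $(HJ_k-J_k\Lambda_k)u$ the terms of order $1$ and $\ep$ cancel, except for the commutator with the cut-off. Hence
$$
\|(HJ_k-J_k\Lambda_k)u\|_2\le C(\ep^2+\ell^{-N})\|u\|,\qquad\|(J_k-1)u\|_2\le C(\ep+\ell^{-N})\|u\|,
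$$
where $\|u\|$ is a Schwartz seminorm.

\medskip
\emph{Step 2. Functions of $H$.}
Up to a phase, $e^{it\Lambda_k}$ is a translation by $O(\ep|t|)$. Duhamel's formula therefore gives
$$
\|(e^{itH}J_k-J_ke^{it\Lambda_k})u\|_2\le C(\ep^2+\ell^{-N})\,|t|\jb{\ep t}^C\|u\| .
$$
We can write $f(\lambda)=f(0)+\int\psi(t)\,\frac{e^{it\lambda}-1}{it}\,dt$ with $|\psi(t)|\le C_M\jb{\delta t}^{-M}$ for every $M$. Since $\delta\ge\eta\ep$, it follows that
$$
\|(f(H)J_k-J_kf(\Lambda_k))u\|_2\le C\delta^{-1}(\ep^2+\ell^{-N})\|u\| .
$$
For the same reason, the Fourier multipliers $f(\Lambda_k)$ are uniformly bounded on $\cS(\R^2)$. Extending $f(H)$ by zero to $L^2(\R^2)$, we conclude that
\begin{equation}\label{inter}
\|f(H)u-f(\Lambda_k)u\|_2\le C(\ep+\delta^{-1}\ell^{-N})\|u\| .
\end{equation}

\medskip
\emph{Step 3. The diagonal.}
Fix $\varphi\in\cS$ equal to $1$ for $\lambda\le E+2$ and to $0$ for $\lambda\ge E+3$. Then $n_\Omega(x,f)=\langle v,f(H)v\rangle$ with $v=\varphi(H)(\cdot,0)$. The functions $u_k=\Pi_k(\cdot,0)$ are Schwartz functions, and Corollary \ref{pointwise} gives
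$$
\Big\|v-\sum_{k\le K}\varphi((2k-1)b)\,u_k\Big\|_2\le C(\ep+\ell^{-N}).
$$
By \eqref{inter}, $n_\Omega(x,f)$ equals $\sum_k\varphi((2k-1)b)^2\langle u_k,f(\Lambda_k)u_k\rangle$ up to the stated error. A Fourier transform in $y_1$ shows that $\langle u_k,f(\Lambda_k)u_k\rangle$ is the $k$-th term of $\mathcal N(x,f)$. This term is $O(\ep^\infty)$ whenever $\varphi((2k-1)b)\ne1$.
\end{proof}

\subsection{Regular energies}

Choose two functions $\Theta_\pm$ as above with $\Theta_-\le1_{(0,\infty)}\le\Theta_+$. Then $f_-^\delta\le\mathbf 1\le f_+^\delta$, where $\mathbf 1=1_{(-\infty,E)}$. We have $hN(Eh,L_h)=\int_\Omega n_\Omega(x,\mathbf 1)\,dx$, and $n_\Omega(x,f)$ is monotone in $f$ at each point. So we may let $\delta$ depend on $x$. For small $r_0>0$, let $0\le g\le1$ be a Lipschitz function with $g=0$ on $\{r\le r_0\}$ and $g=1$ on $\{r\ge2r_0\}$.

\medskip\noindent\textbf{Away from the level curves.}
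Apply Propositions \ref{upper} and \ref{surface} to $f_\pm^\delta$ with a fixed $\delta<r_0$. On the support of $g$ we have $\rho_0(B,f^\delta_\pm)=\rho_0(B,\mathbf 1)$. There the $k$-th integral in \eqref{planar} vanishes if $(2k-1)B>E$. Otherwise it lies between $\xi_k((E-\delta)/B)$ and $\xi_k((E+\delta)/B)$. Letting $\ep\to0$ and then $\delta\to0$, we find
\begin{equation}\label{good}
\frac1\ep\int_\Omega g\,\big(n_\Omega(x,\mathbf 1)-\rho_0(B,\mathbf 1)\big)dx\longrightarrow\frac1{2\pi}\sum_k\int_{\{(2k-1)B<E\}}g\,\xi_k(E/B)\sqrt B\,d\sigma .
\end{equation}
By \cite[Lemma A.1]{CFFH}, $e_k(\xi)-(2k-1)\le Ce^{-c\xi^2}$ as $\xi\to-\infty$. Hence $|\xi_k(E/B)|\le C(1+|\log r|)^{1/2}$, which is $\sigma$-integrable. As $r_0\to0$, the right side of \eqref{good} thus tends to the boundary coefficient in \eqref{counting}.

\medskip\noindent\textbf{Near the level curves.}
It remains to prove that
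\begin{equation}\label{bad}
\lim_{r_0\to0}\limsup_{\ep\to0}\frac1\ep\Big|\int_\Omega(1-g)\big(n_\Omega(x,\mathbf 1)-\rho_0(B,\mathbf 1)\big)dx\Big|=0 .
\end{equation}
Fix $\eta\in(0,1/4]$. Use Lemma \ref{fine} with $\delta=\eta(\ep+r(x))$ and $N=8/\alpha$. Since $\min\{1,X\}\le X^{\alpha/2}$, the error for $\ep\le r_0$ and $r(x)\le2r_0$ is at most
$$
C_\eta\big(\ep+r_0^{\alpha/2}\jb\ell^{-4}(\ep+r(x))^{-\alpha}\big).
$$
The points $x_0\in\partial\Omega$ with $|x-x_0|\le\ep(\ell+1)$ have measure at least $c\ep$. They satisfy $r(x_0)\le C\jb\ell(\ep+r(x))$. Therefore
$$
\jb\ell^{-4}(\ep+r(x))^{-\alpha}\le\frac C\ep\int\jb{(x-x_0)/\ep}^{-3}\,r(x_0)^{-\alpha}\,d\sigma(x_0).
$$
So the integrated error is at most $C_\eta\ep\big(|\Omega\cap\{r\le2r_0\}|+r_0^{\alpha/2}\big)$. The bracket tends to zero with $r_0$.

Next we compare $\mathcal N(x,f_\pm^\delta)$ with $\rho_0(B,\mathbf 1)$. Fix $k\le K$, and put $u=E-(2k-1)B$ and $c_k=|\nabla u|/\sqrt B$. The $k$-th term of the difference contributes
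$$
\frac1\ep\int_\Omega(1-g)\frac B{2\pi}\int_\R\Big[\Theta_\pm\Big(\frac{u-\ep c_k\tau}{\eta(\ep+r)}\Big)-1_{u>0}\Big]\phi_k(\tau)^2\,d\tau\,dx .
$$
Since $r\le|u|$, the square bracket vanishes unless $|u|\le C\ep\jb\tau$. The range $|\tau|>\ep^{-1/2}$ is negligible. Thus only a small neighborhood of the curve $\{u=0\}$ matters, and there $r=|u|$, $g=0$ and $\nabla u\ne0$. This curve meets $\partial\Omega$ in a set of length zero, because $r^{-\alpha}$ is $\sigma$-integrable. Use $u=\ep v$ as a coordinate. By dominated convergence, the expression tends to
$$
\int_{\Omega\cap\{u=0\}}\frac B{2\pi|\nabla u|}\iint\Big[\Theta_\pm\Big(\frac{v-c_k\tau}{\eta(1+|v|)}\Big)-1_{v>0}\Big]\phi_k(\tau)^2\,dv\,d\tau\,d\mathcal H^1 ,
$$
which does not depend on $r_0$. As $\eta\to0$, the inner double integral tends boundedly to $-c_k\int\tau\phi_k(\tau)^2d\tau=0$. Taking the limits in the order $\ep\to0$, $r_0\to0$, $\eta\to0$ proves \eqref{bad}, and with it \eqref{counting}.

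\subsection{The Landau levels}

Let $B$ be constant on $\R^2$. The only energies which are not regular are $E=(2m+1)B$ with $m\ge0$. For $m=0$ both the counting function and the sum in \eqref{counting} vanish, so let $m\ge1$.

The equation $e_k(\xi)=2m+1$ forces $\phi_{m+1}(\xi)=0$. Hence the $m$ distinct numbers $\xi_k(2m+1)$, $k\le m$, are the zeros of $\phi_{m+1}$, and their sum is $0$ (compare \cite{Ku}). So we have to show that $N(Eh,L_h)=(2\pi h)^{-1}mB|\Omega|+o(h^{-1/2})$.

The lower bound follows by applying \eqref{counting} at $E'<E$ and letting $E'\nearrow E$. For the upper bound, take an open square $\Omega_0\supset\overline\Omega$ and put $\Omega'=\Omega_0\setminus\overline\Omega$. Frank, Loss and Weidl \cite[Theorem 2.2]{FLW} proved that the counting function of a tiling domain $\Omega_0$ at $Eh$ is at most $(2\pi h)^{-1}mB|\Omega_0|$. By Dirichlet bracketing, the same bound holds for the sum of the counting functions of $\Omega$ and $\Omega'$. Subtracting the lower bound for the Lipschitz set $\Omega'$ completes the proof. \qed

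\begin{remark}\label{exceptional}
At an energy which is not regular, even the first term of \eqref{counting} can be wrong. Let $\Omega=D_1$ and $E=1$. Let $B$ be smooth and radial, with $\frac12\le B<1$ on $D_{1/2}$ and $B=1$ elsewhere. Write $\A=(-\partial_2\psi,\partial_1\psi)$ with $\psi$ radial and $\Delta\psi=B$. Formula \eqref{counting} would give $hN(h,L_h)\to j_0:=\frac1{2\pi}\int_{D_{1/2}}B=\frac12\psi'(\frac12)$.

Let $\zeta\in C_0^\infty(D_1)$ be real, radial and equal to $1$ on $D_{3/4}$. The functions $u_m=\zeta\,(x_1+ix_2)^me^{-\psi/h}$, $m\ge0$, have different angular momenta. With $w_j(\varrho)=j\log\varrho-\psi(\varrho)$,
$$
\langle u_m,(L_h-h)u_m\rangle=\int\big(h^2|\nabla\zeta|^2-h(1-B)\zeta^2\big)e^{2w_{mh}(|x|)/h}\,dx .
$$
The function $w_{j_0}$ is strictly decreasing on $[\frac12,1]$. So there are a compact interval $I\subset(0,\frac12)$ and $c>0$ with $\min_Iw_j\ge\max_{[3/4,1]}w_j+c$ for all $0\le j\le j_0+c$. For small $h$ the integral is then negative whenever $mh\le j_0+c$. Hence $\liminf hN(h,L_h)\ge j_0+c$.
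\end{remark}

\appendix

\section{Uniform estimates for functions of magnetic operators}

\subsection{Locality}

By the diamagnetic inequality, the heat kernel of $H=H_U(a)$ is bounded in modulus by $p_t(x-y)$. Hence, for Borel functions $f$,
\begin{equation}\label{dia}
|f(H)(x,y)|+\|f(H)(\cdot,y)\|_2\le C\sup_{\lambda\ge0}\,(1+\lambda)^d|f(\lambda)|,
\end{equation}
with $C$ depending only on $d$. When the right side is finite, the kernel is continuous on $U\times U$ by interior elliptic regularity. The next lemma is the finite propagation speed method of \cite{CGT}.

\begin{lemma}\label{local}
Every $f\in\cS$ is a sum $\sum_{R=1,2,4,\dots}f_R$ in which each seminorm of $f_R$ is at most $C_NR^{-N}\|f\|$ for every $N$, and the following holds. For $u\in L^2(U\cap D_1)$, the function $f_R(H_U(a))u$ is supported in $\overline{D_{2R}}$. It depends on $U$ and $a$ only through $U\cap D_{3R}$ and the restriction of $a$ to this set.
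\end{lemma}

\begin{proof}
The map $f\mapsto f(\lambda^2)$ is an isomorphism of $\cS$ onto the real even Schwartz functions. Write $f(\lambda^2)=\int\psi(t)\cos(t\lambda)\,dt$ with $\psi$ even. Split $\psi$ by an even dyadic partition of unity whose $R$-th member is supported in $|t|\le R$. This defines $f_R$. Solutions of $\partial_t^2v+H_U(a)v=0$ propagate with speed at most one. Together with uniqueness for the wave equation, this gives the last two claims.
\end{proof}

\subsection{Dependence on the coefficients}

\begin{lemma}\label{smooth}
Let $R\ge1$ and let $U\subset D_{7R}$ be open. Let $H$ be the operator associated with the form $\int_U|-i\Gamma\nabla u-au|^2$ on $H_0^1(U)$. Here $\Gamma$ is a real matrix function with $\|\Gamma-I\|_\infty<\frac12$, and $\|a\|_\infty\le MR$. Let $f\in\cS$. The constants below depend only on $d$, $M$, $\chi$ and the order $m$ of the derivative.
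\begin{enumerate}
\item[(a)] The map $(\Gamma,a)\mapsto f(H)$ is smooth from $L^\infty$ to the trace class. Its derivative of order $m\ge0$ is bounded by $CR^C\|f\|$.
\item[(b)] If $U=D_{3R}$ and $\Gamma=I$, then
\begin{align*}
\|\partial_af(H)[a_1]\|_{L^1\to L^\infty}&\le CR^C\|f\|\,\|a_1\|_\infty,\\
|\partial_a^m\Tr\chi f(H)[a_1,\dots,a_m]|&\le CR^C\|f\|\prod_{j\le2}\|a_j\|_2\prod_{j>2}\|a_j\|_\infty .
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cR=(H-z)^{-1}$ with $0<|\operatorname{Im}z|\le1$. Call a bound \emph{tame} if it has the form $C(R\jb z/|\operatorname{Im}z|)^C$. Fix a large integer $L$. Write the Helffer--Sj\"ostrand formula for a Schwartz function whose derivative of order $L-1$ equals $f$ on $[0,\infty)$, and differentiate it. For any prescribed $N$ this gives
$$
f(H)=\int_{|\operatorname{Im}z|\le1}\phi(z)\,\cR^L\,d^2z,\qquad|\phi(z)|\le C\|f\|\,(|\operatorname{Im}z|/\jb z)^N .
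$$
So it suffices to prove tame bounds for the derivatives of $\cR^L$. A derivative of order $m$ is a finite sum of products of resolvents and at most $m$ \emph{insertions}. Each insertion is a first or second derivative of $H$ and stands between two resolvents. Put $X_q=W_0^{1,q}(U)$ and $Y_q=W^{-1,q}(U)$.

\medskip
(a) The operator $H:X_2\to Y_2$ is a quadratic polynomial in $(\Gamma,a)$, and $\cR:Y_2\to X_2$ is tame. The $j$-th singular value of the embedding $X_2\to Y_2$ is at most $CR^2j^{-2/d}$. Each product contains this embedding $L-1$ times. For $L\ge d+1$, H\"older's inequality for Schatten norms gives a tame trace norm.

\medskip
(b) Let $p=2d$, and let $p'$ be the dual exponent. We first show that $\cR:Y_p\to X_p$ is tame. If $u=\cR v$ with $v\in Y_p$, then $u\in X_2$ and
$$
-\Delta u=v+(z-|a|^2)u-ia\cdot\nabla u-i\Div(au).
$$
If $u\in X_q$, the right side lies in $Y_{\tilde q}$ with $1/\tilde q=\max\{1/p,\,1/q-1/(2d)\}$. The inverse Dirichlet Laplacian of a ball maps $Y_{\tilde q}$ to $X_{\tilde q}$. Finitely many steps give the claim, and by duality $\cR:Y_{p'}\to X_{p'}$ is tame too. Let $k=d+1$. By Sobolev embedding, $\cR^k$ is tame from $L^2$ to $X_p$ and from $Y_{p'}$ to $L^2$. Its trace norm on $L^2$ is tame by (a).

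The insertions are $-a_j\cdot(-i\nabla-a)-(-i\nabla-a)\cdot a_j$ and $2a_i\cdot a_j$. They map $X_q$ to $Y_q$, with tame bounds times the $L^\infty$ norms of the fields. For $L\ge3k(m+1)$, every product contains a block $\cR^{3k}$. Since $L^1\subset Y_{p'}$ and $X_p\subset L^\infty$, the first estimate follows.

For the second, use cyclicity to write each trace as $\Tr\big(\cR^k\cdot\cR^kS\cR^k\big)$. Here $S$ contains $\chi$, all insertions and the remaining resolvents. We need to bound $S:X_p\to Y_{p'}$. We have $X_p\subset L^\infty$, and $X_2\subset L^q$ for $1/q=1/2-1/p$. So an insertion containing $a_j$ maps $X_p$ to $Y_2$ with $\|a_j\|_2$ in place of $\|a_j\|_\infty$. By duality it maps $X_2$ to $Y_{p'}$ with the same bound. Also, $a_1\cdot a_2$ maps $L^\infty$ to $L^1$ with norm at most $\|a_1\|_2\|a_2\|_2$.

Now read $S$ from right to left. Use the exponent $p$ until one of $a_1,a_2$ has occurred, the exponent $2$ until both have occurred, and $p'$ afterwards. This gives the required bound.
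\end{proof}

\begin{corollary}\label{pointwise}
Let $D_\ell\subset U$. Suppose that $|a|,|a'|\le M\jb y$ and $|a-a'|\le\delta\jb y^2$ on $D_\ell$. For $f\in\cS$, let $v=f(H_U(a))(\cdot,0)-f(H(a'))(\cdot,0)$. Then, for every $N$,
$$
|v(0)|+\|v\|_2\le C_{M,N}\|f\|\,\big(\delta+\jb\ell^{-N}\big).
$$
\end{corollary}

\begin{proof}
Decompose $f$ as in Lemma \ref{local}. If $3R\le\ell$, replace both domains by $D_{3R}$. The first estimate in Lemma \ref{smooth}(b) then bounds the contribution of $f_R$ by $C\delta R^C\|f_R\|$. If $3R>\ell$, use \eqref{dia}. Summing over $R$ gives the claim.
\end{proof}

\end{document}
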